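# Constrained Navier–Stokes equations with general transport noise: well-posedness, invariant measures, and coming down from infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzeźniak and Dhariwal solved the energy-constrained stochastic Navier–Stokes equations on $\mathbb T^2$ for $H^1$ data and finitely many small, constant noise fields. They left open the case of non-constant fields and the existence of invariant measures. We prove global well-posedness for $L^2$ data and countably many space-dependent fields of any size. We construct invariant measures for an open dense set of smooth noises, even with a single Brownian motion, and for every smooth spatially homogeneous noise. For generic noise, the enstrophy at positive times has stretched exponential moments that are bounded uniformly over all initial data. Among homogeneous noises we determine exactly when this holds.

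## 1. Introduction

### 1.1 The equation

Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$. Let $H$ be the space of mean-zero, divergence-free $L^2$ vector fields, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $\Pi$ be the orthogonal projection onto $H$. Put
$$A=-\Delta|_H,\qquad \|w\|_s=\|A^{s/2}w\|,\qquad V=D(A^{1/2}),\qquad \mathcal M=\{w\in H:\|w\|=1\},$$
and $B(w,w')=\Pi(w\cdot\nabla w')$, $B(w)=B(w,w)$.

Let $(c_j)$ be a finite or countable family of divergence-free vector fields, and put $\Gamma_j=\Pi(c_j\cdot\nabla)$. For $\nu>0$ and independent Brownian motions $W_j$, consider
$$du=\big[-\nu Au-B(u)+\nu\|u\|_1^2u\big]dt+\sum_j\Gamma_ju\circ dW_j,\qquad u(0)=u_0\in\mathcal M. \tag{1}$$
A *solution* is an adapted process on the given stochastic basis, with paths in $C([0,\infty);\mathcal M)\cap L^2_{\rm loc}([0,\infty);V)$, that satisfies the Itô form of (1) in $V'$. The Itô correction is $\frac12\sum_j\Gamma_j^2u\,dt$.

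### 1.2 Previous results

Following work of Caglioti, Pulvirenti and Rousset [5], the deterministic equation was solved globally for $V$-valued data in [3].

Brzeźniak and Dhariwal [2] proved existence and pathwise uniqueness for (1) when $u_0\in V\cap\mathcal M$ and the $c_j$ are finitely many **constant** vectors with $\max_j|c_j|<1$. Here $\nu=1$, and we quote the arXiv version. They state two open problems: to treat more general fields $c_j$, and to construct an invariant measure. Later work treats jump noise [13] and optimal control [14]. To my knowledge, both problems have remained open for non-constant fields.

Equation (1) is a nonlinear analogue of the projective process of a linear SPDE. Lyapunov functionals for such processes were constructed by Hairer and Rosati [8] and by Hairer, Punshon-Smith, Rosati and Yoo [9]. Chemnitz and Chemnitz [6] and Stacy [16] bounded the decay rate of passive scalars driven by finitely many white-in-time Fourier modes. These results concern linear equations and do not cover (1).

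### 1.3 New results

**Theorem 1.** *Let $\nu>0$ and $\sum_j\|c_j\|_{C^2}^2<\infty$.*

1. *For every $u_0\in\mathcal M$, equation (1) has a pathwise unique solution. Its paths lie in $C((0,\infty);V)\cap L^2_{\rm loc}((0,\infty);D(A))$.*
2. *If $u_0\in V\cap\mathcal M$, this regularity holds up to $t=0$, and for all $1\le p<\infty$ and $T<\infty$,*
$$\mathbb E\sup_{t\le T}\|u(t)\|_1^{2p}\le C_{p,T}\|u_0\|_1^{2p},\qquad \mathbb E\Big(\int_0^T\|Au\|^2dt\Big)^p<\infty .$$
3. *If $u_0^n\to u_0$ in $\mathcal M$, then $u^n\to u$ almost surely in $C([0,T];H)\cap L^2(0,T;V)$. The solutions define a Feller Markov semigroup on $\mathcal M$.*

Call the noise *smooth* if $\sum_j\|c_j\|_{C^r}^2<\infty$ for every $r$. A *Fourier pair* with wave vector $k\in\mathbb Z^2\setminus\{0\}$ consists of the fields $\theta k^\perp\cos(k\cdot x)$ and $\theta k^\perp\sin(k\cdot x)$, where $\theta\ne0$. We use three hypotheses.

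* **(H1)** There is no segment $\{x+te:0\le t\le\ell\}$, with $|e|=1$ and $\ell>0$, on which all the functions $t\mapsto e\cdot c_j(x+te)$ are affine.
* **(H2)** There is $d\ge1$ such that, for each $(x,e)\in\mathbb T^2\times S^1$, we have $(e\cdot\nabla)^n(e\cdot c_j)(x)\neq0$ for some $j$ and some $2\le n\le d+1$.
* **(H3)** The family contains two Fourier pairs with non-parallel wave vectors.

Hypothesis (H2) implies (H1). Hypothesis (H3) does not, as the wave vectors $(1,0)$ and $(0,1)$ show.

**Theorem 2.** *Let $\nu>0$ and let the noise be smooth.*

*(a) Assume (H1) or (H3). For all $p\ge1$, $t\ge0$ and $u_0\in V\cap\mathcal M$,*
$$\mathbb E\|u(t)\|_1^{2p}\le C_p\big(1+e^{-t}\|u_0\|_1^{2p}\big).$$
*An invariant probability measure exists, and every invariant probability measure $\mu$ satisfies $\int\|u\|_1^{2p}d\mu\le C_p$.*

*(b) Assume (H2) and put $\gamma=1/(4d+4)$, or assume (H3) and put $\gamma=1/8$. There are $\varepsilon,C>0$ such that*
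$$\sup_{u_0\in\mathcal M}\mathbb E\exp\big(\varepsilon\|u(t)\|_1^{2\gamma}\big)\le Ce^{C/t}\qquad\text{for all }t>0. \tag{2}$$

The bound (2) is an effect of the noise. Without noise, every normalised eigenfunction of $A$ is a steady state.

Call the noise *homogeneous* if it consists of constant fields and Fourier pairs.

**Corollary 3.** *Let $\nu>0$.*

1. *For each $m\ge1$, (H2) holds with $d=4$ on an open dense set of $m$-tuples of divergence-free fields, in the $C^\infty$ topology. For these noises an invariant measure exists and (2) holds.*
2. *The same two conclusions hold for the single field $c_1=(\sin x_2+\sin(x_1+x_2),\,-\sin(x_1+x_2))$.*
3. *Every smooth homogeneous noise admits an invariant measure. For such noise, (2) holds for some $\gamma>0$ if and only if the wave vectors span $\mathbb R^2$.*

Uniqueness of the invariant measure is not addressed. Existence remains open for inhomogeneous noises that satisfy neither (H1) nor (H3).

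### 1.4 Method

Theorem 1 rests on a logarithmic estimate for the Dirichlet quotient, a device from backward uniqueness [1, 4].

For Theorem 2, the difficulty is that the drift dissipates almost no enstrophy near eigenfunctions of $A$. The idea that noise destabilises such high-frequency states comes from [8]. We implement it by adding two bounded correctors to $\log\|u\|_1^2$.

The first corrector measures how the noise spreads the spectrum of $u$. We combine it with a wave-packet argument in the spirit of [7, 15]. The second measures how the nonlinearity feeds low modes when the noise shears a wave. It is motivated by Kraichnan's negative eddy viscosity [10] and by the use of logarithms of low modes in [6, 16].

## 2. Basic estimates

The constants $C,\kappa>0$, and those implicit in $\lesssim$ and $O(\cdot)$, may depend on $\nu$ and on the noise, but not on $u$ or $j$. For vector fields, $O(\cdot)$ refers to the $L^2$ norm. Repeated coordinate indices $m,n$ are summed.

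For $u\in D(A)\cap\mathcal M$ write
$$\Lambda=\|u\|_1^2\ge1,\quad N=\Lambda^{1/2},\quad M=\Lambda^{1/4},\quad \sigma=\|(A-\Lambda)u\|,\quad K=\sigma/N .$$
The drift in (1) is $b=-\nu(A-\Lambda)u-B(u)$. The classical identities $(B(u),u)=(B(u),Au)=0$ on $\mathbb T^2$ give
$$(b,u)=0,\qquad (b,Au)=-\nu\sigma^2. \tag{3}$$

Let $L_j=c_j\cdot\nabla$, and let $S_j$ be the symmetric part of $\nabla c_j$. For $w\in V$ we have $c_j\cdot\nabla w-w\cdot\nabla c_j\in H$. Hence
$$\Gamma_jw=L_jw+E_jw,\qquad E_jw:=-(I-\Pi)(w\cdot\nabla c_j). \tag{4}$$
The operators $L_j$ and $\Gamma_j$ are skew-symmetric.

**Lemma 4.** *For $w\in D(A)$ put $q_j(w)=2(\Gamma_jw,Aw)$ and $r_j(w)=2\|\Gamma_jw\|_1^2+2(\Gamma_j^2w,Aw)$. Then*
$$|q_j(w)|\lesssim\|c_j\|_{C^1}\|w\|_1^2,\qquad |r_j(w)|\lesssim\|c_j\|_{C^2}^2\|w\|_1^2 .$$

*Proof.* Drop the index $j$. For $w'\in V$, integration by parts gives
$$(\nabla\Gamma w,\nabla w')+(Aw,\Gamma w')=2\int S^{mn}\partial_mw\cdot\partial_nw'=:\mathsf q(w,w').$$
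Thus $q(w)=\mathsf q(w,w)$, which gives the first bound. Also $r(w)=2\mathsf q(w,Lw)+2\mathsf q(w,Ew)$. We have $\|\nabla Ew\|\lesssim\|c\|_{C^2}\|w\|_1$, and the symmetry of $S$ gives
$$\mathsf q(w,Lw)=2\int S^{mn}\partial_mw\cdot(\partial_nc\cdot\nabla)w-\int (LS^{mn})\,\partial_mw\cdot\partial_nw .$$
The second bound follows. ∎

**Lemma 5.** *For $u\in D(A)\cap\mathcal M$ we have $\|b\|\lesssim\sigma$.*

*Proof.* Let $u_1=\mathbf 1_{[\Lambda/2,2\Lambda]}(A)u$ and $w=u-u_1$. For $\lambda\notin[\Lambda/2,2\Lambda]$ we have $|\lambda-\Lambda|\ge\frac12\max(\lambda,\Lambda)$. Hence $\|w\|\le2\sigma/\Lambda$ and $\|Aw\|\le2\sigma$. Interpolation and Agmon's inequality $\|f\|_{L^\infty}^2\lesssim\|f\|\|Af\|$ give
$$\|w\|_1+\|w\|_{L^\infty}\lesssim\sigma/N,\qquad \|u_1\|_{L^\infty}\lesssim N.$$
Therefore $\|B(u_1,w)\|+\|B(w,u)\|\lesssim\sigma$.

Write $u_1=\nabla^\perp\psi$ with $\psi$ of mean zero. Since $\psi\nabla\psi$ is a gradient,
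$$B(u_1)=-\Pi(\Delta\psi\,\nabla\psi)=-\Pi\big((\Delta\psi+\Lambda\psi)\nabla\psi\big).$$
Moreover $\|\Delta\psi+\Lambda\psi\|=\|(A-\Lambda)u_1\|_{-1}\lesssim\sigma/N$. So $\|B(u_1)\|\lesssim\sigma$. Finally, $B(u)=B(u_1)+B(u_1,w)+B(w,u)$. ∎

## 3. Proof of Theorem 1

**Step 1: pathwise stability.** Let $u,\tilde u$ be solutions, possibly only up to a stopping time. Put $w=u-\tilde u$ and $\tilde\Lambda=\|\tilde u\|_1^2$.

The variational Itô formula applies to $\|w\|^2=2-2(u,\tilde u)$. Indeed, $e^{-\nu\int_0^t\Lambda}u$ and $e^{-\nu\int_0^t\tilde\Lambda}\tilde u$ have drifts in $L^2_{\rm loc}(V')$, so one can localise and polarise [12, Theorem 4.2.5]. All noise terms cancel by skew-symmetry. Since $(u,w)=-(\tilde u,w)=\frac12\|w\|^2$, we obtain
$$\tfrac12\tfrac d{dt}\|w\|^2+\nu\|w\|_1^2=-\langle B(w,u),w\rangle+\tfrac\nu2(\Lambda+\tilde\Lambda)\|w\|^2 .$$
Ladyzhenskaya's inequality bounds the first term on the right by $CN\|w\|\|w\|_1$. Also $\tilde\Lambda\le2\Lambda+2\|w\|_1^2$. So, while $\|w\|\le\frac12$,
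$$\tfrac d{dt}\|w\|^2+\nu\|w\|_1^2\le C_0\Lambda\|w\|^2.$$
By Gronwall's lemma and continuity,
$$\|w(t)\|^2+\nu\int_0^t\|w\|_1^2\le\|w(0)\|^2\exp\Big(C_0\int_0^t\Lambda\Big) \tag{5}$$
whenever the right side is less than $\frac14$. This proves uniqueness and the convergence in part 3.

**Step 2: data in $V$.** We use the following case of the Krylov–Rozovskii theorem ([11], [12, Theorems 4.2.4–4.2.5]). Let $\mathsf V\subset\mathsf H\subset\mathsf V'$ be a Gelfand triple of separable Hilbert spaces. Let $\mathcal A:\mathsf V\to\mathsf V'$ and $\mathcal B:\mathsf V\to\ell^2(\mathsf H)$ be Lipschitz, vanish at $0$, and satisfy
$$2\langle\mathcal Aw-\mathcal Aw',w-w'\rangle+\|\mathcal Bw-\mathcal Bw'\|^2_{\ell^2(\mathsf H)}\le C\|w-w'\|_{\mathsf H}^2-\kappa\|w-w'\|_{\mathsf V}^2 .$$
Then, for square-integrable $\mathsf H$-valued data, $dw=\mathcal Aw\,dt+\mathcal Bw\,dW$ has a unique solution with paths in $C(\mathsf H)\cap L^2_{\rm loc}(\mathsf V)$. Itô's formula holds for $\|w\|_{\mathsf H}^2$.

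Let $\mathcal N(w)=-B(w)+\nu\|w\|_1^2w$. In the Hilbert space $D(A^{3/4})$, let $\pi_n$ be the nearest-point projection onto the closed convex set $\{\|w\|_1\le n\}$. It is 1-Lipschitz for $\|\cdot\|_{3/2}$. Sobolev embedding gives
$$\|B(w,w')\|\lesssim\min\big(\|w\|_{3/2}\|w'\|_1,\ \|w\|_1\|w'\|_{3/2}\big).$$
Hence $\mathcal N\circ\pi_n:D(A^{3/4})\to H$ is globally Lipschitz.

Take the triple $D(A)\subset V\subset H$ and
$$\mathcal A=-\nu A+\tfrac12\sum_j\Gamma_j^2+\mathcal N\circ\pi_n,\qquad \mathcal B=(\Gamma_j)_j .$$
The displayed hypothesis follows from Lemma 4, the inequality $\|w\|_{3/2}^2\le\|w\|_1\|w\|_2$, and Young's inequality.

The resulting process solves (1) until the time $\tau_n$ at which $\|u\|_1$ reaches $n$. Until then it stays in $\mathcal M$, because $d(\|u\|^2-1)=2\nu\Lambda(\|u\|^2-1)dt$. By Step 1 these local solutions are consistent. Write $q_j=q_j(u)$ and $r_j=r_j(u)$. By (3),
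$$d\Lambda=\Big(-2\nu\sigma^2+\tfrac12\sum_jr_j\Big)dt+\sum_jq_j\,dW_j. \tag{6}$$
Lemma 4 now gives $d\log\Lambda\le(C-2\nu K^2)dt+d\mathfrak m$, where $\mathfrak m$ is a martingale with $\mathfrak m_0=0$ and $d\langle\mathfrak m\rangle\le C\,dt$.

Put $\Xi=\exp(CT+2\sup_{t\le T\wedge\tau_n}|\mathfrak m_t|)$. All moments of $\Xi$ are bounded independently of $n$ and $u_0$. For $s\le t\le T\wedge\tau_n$,
$$\Lambda(t)\exp\Big(2\nu\int_s^tK^2\Big)\le\Xi\,\Lambda(s). \tag{7}$$
Thus $\mathbb P(\tau_n\le T)\le C_T\Lambda(0)/n^2$, and the solution is global. Part 2 follows from (7) and $\|Au\|^2=\Lambda^2+\Lambda K^2$. By localising on the size of the datum, the construction also covers random $V\cap\mathcal M$-valued data at any initial time.

**Step 3: data in $\mathcal M$.** Choose $u_0^n\in V\cap\mathcal M$ converging to $u_0$, with $\|u_0^n-u_0^1\|^2e^{C_0}<\min(\frac14,\nu)$ for all $n$. Let $u^n$ be the solutions and $\Lambda_n=\|u^n\|_1^2$.

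Define the random time $\tau>0$ by $\int_0^\tau\Lambda_1=1$. By (5), $\int_0^\tau\Lambda_n\le4$ for all $n$. Averaging (7) over $s\in[0,\tau]$ gives
$$\int_0^T\Lambda_n\le4+4T\,\Xi_n/\tau .$$
The right side is bounded in probability, uniformly in $n$. By (5), $(u^n)$ is Cauchy in probability in $C([0,T];H)\cap L^2(0,T;V)$. Each term of the integrated Itô equation then converges in probability in $V'$, so the limit $u$ is a solution.

By Fubini's theorem, for almost every $s>0$ we have $u(s)\in V$ almost surely. Restarting at such times, Step 2 and uniqueness give the regularity in part 1. The Markov property follows as usual from pathwise uniqueness and continuous dependence. The Feller property follows from (5). ∎

## 4. The first corrector

From now on the noise is smooth. Put $\alpha_j=\|c_j\|_{C^6}$, so that $\sum_j\alpha_j^2<\infty$.

### 4.1 Calculus

All our functionals have the form $\Phi(u)=\hat\Phi(u,\Lambda)$ with $\hat\Phi$ smooth on $H\times(0,\infty)$. Let $D_0\Phi$ be the derivative of $\hat\Phi$ in the direction $(b,-2\nu\sigma^2)$. For $j\ge1$, let $D_j\Phi$ and $D_j^2\Phi$ be its first and second derivatives at $s=0$ along
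$$s\mapsto\big(u+s\Gamma_ju+\tfrac{s^2}2\Gamma_j^2u,\ \Lambda+sq_j+\tfrac{s^2}2r_j\big).$$
Sums over $j$ always run over $j\ge1$. For $u_0\in V$, the pair $(u,\Lambda)$ is an Itô process in $H\times\mathbb R$. So (1), (6) and the ordinary Itô formula give
$$d\Phi=\mathcal L\Phi\,dt+\sum_jD_j\Phi\,dW_j,\qquad \mathcal L=D_0+\tfrac12\sum_jD_j^2 .$$
The usual product and chain rules apply. By Lemma 4, for each fixed real $s$,
$$|D_j\Lambda^s|\lesssim\alpha_j\Lambda^s,\quad |D_j^2\Lambda^s|\lesssim\alpha_j^2\Lambda^s,\quad |\mathcal L\Lambda^s|\lesssim(1+K^2)\Lambda^s,\quad \mathcal L\log\Lambda\le C-2\nu K^2. \tag{8}$$
We prove pointwise inequalities for $\mathcal L\Phi$ and $D_j\Phi$ at smooth $u\in\mathcal M$. They extend to $D(A)\cap\mathcal M$ by continuity.

The operators $Q_j=[A,\Gamma_j]$ and $R_j=[Q_j,\Gamma_j]$ are symmetric, and their quadratic forms are $q_j(\cdot)$ and $r_j(\cdot)$. Moreover
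$$Q_jw=-2S_j^{mn}\partial_m\partial_nw+O(\alpha_j\|w\|_1),\qquad \|[A,Q_j]w\|_{-2}\lesssim\alpha_j\|w\|_1. \tag{9}$$
The first statement follows from (4), since $\Delta$ commutes with $\Pi$. The second holds because $[A,Q_j]=\Pi[\Delta,[\Delta,L_j]]$, and the double commutator is a differential operator of order three.

Define
$$v=\Lambda^{-2}\sum_j\|(Q_j-q_j)u\|^2 .$$

### 4.2 Spectral spreading

Put $\tau=\Lambda^{-3/4}$, $X=\tau(A-\Lambda)$, and
$$F=\big((1+X^2)^{-1}u,u\big),\qquad \Theta=F/M .$$

**Proposition 6.** *We have $0\le\Theta\le1$, $|D_j\Theta|\lesssim\alpha_j$, and*
$$\mathcal L\Theta=-Mv+O(1+K^2).$$

*Proof.* We use the identities $\tau\Lambda=M$, $\|Xu\|=K/M$ and $\tau\sigma^2=MK^2$.

*The drift.* With $f(x)=(1+x^2)^{-1}$, (3) gives
$$D_0F=2\big((f(X)-1)u,b\big)+2\nu\sigma^2\Big(f'(X)\big(\tau+\tfrac3{4\Lambda}X\big)u,u\Big).$$
Here $|f(x)-1|\le|x|$, and $f'(x)$ and $xf'(x)$ are bounded. Lemma 5 therefore gives $|D_0F|\lesssim\tau\sigma^2=MK^2$.

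*The noise.* Fix $j$ and drop it from the notation. Extend $(\cdot,\cdot)$ complex-bilinearly. The resolvent $J=(X-i)^{-1}$ is symmetric for this form and depends smoothly on $\Lambda$ in operator norm. We have
$$F=\operatorname{Im}(Ju,u),\qquad J=i-iJX,$$
$$\|J\|\le1,\qquad\|XJ\|\le1,\qquad \|AJ\|\le2\Lambda,\qquad \|Ju\|_1\le N .$$

Let a prime denote the derivation determined by $A'=Q$, $Q'=R$, $\Lambda'=q$ and $q'=r$. Since $\Gamma$ is skew-symmetric, $DF=\operatorname{Im}(J'u,u)$ and $D^2F=\operatorname{Im}(J''u,u)$. Here
$$J'=-JX'J,\qquad J''=2JX'JX'J-JX''J,$$
$$X'=\tau(Q-q)+\frac{\tau'}\tau X,\qquad X''=\tau(R-r)+2\tau'(Q-q)+\frac{\tau''}\tau X .$$
By (8), (9) and the polarised form of Lemma 4,
$$\|X'J\|\lesssim\alpha M,\qquad |(X''Ju,Ju)|\lesssim\alpha^2M .$$
Put $w=X'Ju$, so that $\|w\|\lesssim\alpha M$. Then
$$|DF|\lesssim\alpha M,\qquad \tfrac12D^2F=\operatorname{Im}(Jw,w)+O(\alpha^2M). \tag{10}$$

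Let $a=\tau(Q-q)u$, which is a real vector field. From $J=i-iJX$ we get
$$w=iX'u-iX'JXu=ia+O(\alpha K).$$
Since $[X,X']=\tau^2[A,Q]$ and $\tau^2\Lambda N=1$, (9) gives
$$JXw=JX'JXu+\tau^2J[A,Q]Ju=O(\alpha K)+O(\alpha).$$
Thus $Jw=iw+O(\alpha(1+K))$, and
$$(Jw,w)=i(w,w)+O\big(\alpha^2M(1+K)\big)=-i\|a\|^2+O\big(\alpha^2M(1+K^2)\big).$$
Insert this in (10), sum over $j$, and add the drift. The result is
$$\mathcal LF=-M^2v+O\big(M(1+K^2)\big).$$
The product rule for $\Theta=\Lambda^{-1/4}F$, with (8) and (10), finishes the proof. ∎

## 5. An uncertainty principle

We show that at high frequency the geometry of the noise can prevent $K$ and $v$ from both being small. For $|e|=1$ put $s_j(x,e)=2S_j(x)e\cdot e$. Then
$$s_j(x+te,e)=2\tfrac d{dt}\,e\cdot c_j(x+te).$$

**Lemma 7.** *There are $N_0$ and $\kappa_0\in(0,1]$ with the following property. If $N\ge N_0$, $1+K\le M$ and $0<\ell\le\kappa_0/(1+K)$, then some $(x,e)\in\mathbb T^2\times S^1$ satisfies*
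$$\frac1\ell\int_0^\ell\sum_j\big(s_j(x+te,e)-q_j/\Lambda\big)^2dt\lesssim v+\frac1N. \tag{11}$$

*Proof.* For $g\in C_c^\infty(\mathbb R^2)$ define the windowed Fourier transform
$$T_gw(x,\xi)=M\int_{\mathbb R^2}g(My)\,w(x+y)\,e^{-i\xi\cdot y}dy,\qquad (x,\xi)\in\mathbb T^2\times\mathbb R^2 .$$
Norms of transforms are taken in $L^2(dx\,d\xi)$. Plancherel's theorem gives $\|T_gw\|=2\pi\|g\|_{L^2}\|w\|$. For Lipschitz $a$ it also gives
$$\|T_g(aw)-a(x)T_gw\|\le C_gM^{-1}\|\nabla a\|_{L^\infty}\|w\|. \tag{12}$$
Put $\delta_m=\partial_{x_m}-i\xi_m$. Integration by parts gives
$$\partial_{x_m}T_gw=T_g\partial_mw,\qquad \delta_mT_gw=-MT_{\partial_mg}w .$$
In particular, $\||\xi|T_gu\|\le C_gN$ for every window $g$.

Fix $g$ with $\|g\|_{L^2}=1/(2\pi)$, and let $U=T_gu$. Then
$$\|U\|=1,\qquad \|\delta_m\delta_nU\|\lesssim N,\qquad \|\xi_m\delta_nU\|\lesssim N^{3/2}.$$
Expanding $\partial_{x_m}=\delta_m+i\xi_m$, and using $\sigma\le N^{3/2}$, we obtain
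$$T_g\partial_m\partial_nu=-\xi_m\xi_nU+O(N^{3/2}),\qquad \|(|\xi|^2-\Lambda)U\|\lesssim N^{3/2}. \tag{13}$$
Put $e=\xi/|\xi|$ and $\phi=|U|\mathbf 1_{\{|\xi|\ge N/2\}}$. By (13), $\|\phi\|^2\ge\frac12$ if $N_0$ is large.

*Localisation.* We have $\|Au\|\le2\Lambda$. So (9), (12) and (13) give
$$T_gQ_ju=\Lambda s_j(x,e)U+O(\alpha_jN^{3/2}).$$
With $\mathcal W(x,e)=\sum_j(s_j(x,e)-q_j/\Lambda)^2$, it follows that
$$\iint\mathcal W\phi^2\,dx\,d\xi\le2v+C/N. \tag{14}$$

*Regularity along rays.* We have the exact identity
$$T_g(A-\Lambda)u=-\delta_m\delta_mU-2i\,\xi\cdot\nabla_xU-(|\xi|^2+\Lambda)U .$$
Multiply by $\bar U$ and take imaginary parts. The last term drops out, and almost everywhere
$$2\big|\xi\cdot\nabla_x|U|\big|\le|T_g(A-\Lambda)u|+|\delta_m\delta_mU| .$$
Hence
$$\|e\cdot\nabla_x\phi\|\lesssim1+K. \tag{15}$$

*Conclusion.* Let $\mathfrak w$ be the minimum over $(x,e)$ of the left side of (11). Every nonnegative $\varphi\in H^1(0,\ell)$ satisfies
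$$\int_0^\ell\varphi^2\le2\ell\min\varphi^2+2\ell^2\int_0^\ell|\varphi'|^2 .$$
Apply this to $\varphi(t)=\phi(x+te,\xi)$, and note that
$$\mathfrak w\,\ell\min\varphi^2\le\int_0^\ell\mathcal W(x+te,e)\varphi(t)^2dt.$$
Integrating in $(x,\xi)$ gives
$$\mathfrak w\|\phi\|^2\le2\iint\mathcal W\phi^2+2\mathfrak w\,\ell^2\|e\cdot\nabla_x\phi\|^2 .$$
By (15), the last term is at most $\mathfrak w/4$ if $\kappa_0$ is small. Now (14) gives (11). ∎

**Proposition 8.** *Under (H1), $K^2+Mv\to\infty$ as $\Lambda\to\infty$, uniformly in $u$. Under (H2), $K^2+Mv\ge\kappa\Lambda^\gamma-C$ with $\gamma=1/(4d+4)$.*

*Proof.* Let
$$\omega(\ell)=\min_{x,e}\sum_j\operatorname{Var}\,s_j(x+te,e),$$
where the variance is taken with $t$ uniform on $[0,\ell]$. Under the hypotheses of Lemma 7, $\omega(\ell)\lesssim v+1/N$.

Under (H1), compactness gives $\omega(\ell)>0$ for each $\ell>0$. Given $K_0$, take $\ell=\kappa_0/(1+K_0)$. Then $Mv\to\infty$ uniformly on $\{K\le K_0\}$. This proves the first claim.

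Under (H2), compactness gives a finite set $I$ of indices such that
$$\sum_{j\in I}\sum_{n=1}^d|(e\cdot\nabla_x)^ns_j(x,e)|\ge\kappa\quad\text{for all }(x,e).$$
The standard deviation on $[0,1]$ is a norm on polynomials of degree at most $d$ modulo constants. Taylor's formula therefore gives $\omega(\ell)^{1/2}\ge\kappa\ell^d-C\ell^{d+1}$ for $\ell\le1$.

Suppose $N$ is large and $1+K\le N^\gamma$. Taking $\ell=\kappa_0N^{-\gamma}$ gives
$$Mv\ge\kappa N^{1/2-2d\gamma}-1=\kappa\Lambda^\gamma-1.$$
If instead $1+K>N^\gamma$, then $(1+K)^2>\Lambda^\gamma$. Bounded values of $N$ are absorbed in $C$. ∎

## 6. The second corrector

In this section we assume (H3). Let $c_1,\dots,c_4$ be the two Fourier pairs, with wave vectors $k$ and $k'$. The index $l$ runs over $\{1,2,3,4\}$, while $j$ still runs over the whole family.

**Proposition 9.** *There is a bounded functional $\Psi$ with $|D_j\Psi|\lesssim\alpha_j$ and*
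$$\mathcal L\Psi\ge\kappa\Lambda^{1/8}-C(1+K^2+Mv).$$

*Proof.* Each $c_l$ is a shear flow and an eigenfunction, say $Ac_l=\lambda_lc_l$. Direct computation gives
$$L_lc_l=0,\qquad L_lS_l=0,\qquad 2(S_lu,u\cdot\nabla c_l)=\|u\cdot\nabla c_l\|^2, \tag{16}$$
$$\sum_l\|u\cdot\nabla c_l\|^2\gtrsim\|k\cdot u\|^2+\|k'\cdot u\|^2\gtrsim1. \tag{17}$$
Put
$$P_l=\Pi S_l,\qquad p_l=(S_lu,u),\qquad a_l=(u,c_l),\qquad \eta=(1+K)\sqrt{v+1/N}.$$
Define $z\in\mathbb R^4$ by
$$z_l=(b,c_l)=\nu(\Lambda-\lambda_l)a_l+p_l .$$

**Step 1: bounds on $P_lu$.** We claim that
$$\|(P_l-p_l)u\|\lesssim\sqrt v+\frac{1+K}N,\qquad \|P_lu\|^2\lesssim\eta. \tag{18}$$

Polarising $(B(u),Au)=0$ in the three arguments $u,w,c_l$ gives, for smooth $w\in H$,
$$(Q_lu,w)=-(u\cdot\nabla c_l,Aw)-(w\cdot\nabla c_l,Au)-\big(B(u,w)+B(w,u),Ac_l\big).$$
After integration by parts, the right side equals $-2(S_lAu,w)+O(N\|w\|)$. Hence
$$Q_lu=-2\Lambda P_lu+O(N+\sigma). \tag{19}$$
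Since $p_l$ minimises $p\mapsto\|(P_l-p)u\|$, the first bound in (18) follows.

The second bound is trivial if $\eta\ge1$ or $N<N_0$. Otherwise $1+K\le M$, and Lemma 7 applies with $\ell=\kappa_0/(1+K)$. For the first Fourier pair,
$$(s_1,s_2)(x,e)=\beta\,(-\sin k\cdot x,\ \cos k\cdot x),\qquad \beta=2\theta(k\cdot e)(k^\perp\cdot e).$$
On the segment given by Lemma 7, the sum of their variances is $\gtrsim\beta^2(k\cdot e)^2\ell^2\gtrsim\beta^4\ell^2$. So (11) gives $\beta^2\lesssim\eta$. Using (11) again,
$$(q_l/\Lambda)^2\lesssim\beta^2+v+1/N\lesssim\eta\qquad(l=1,2).$$
The second pair is treated in the same way. Now (19) gives the second bound in (18).

**Step 2: a majorant for the low modes.** Let $y=\|u\|_{-4}$ and $Z=\Lambda^2y^2$. Suppose $Z\ge1$, so that $y\ge1/\Lambda$. By duality and interpolation,
$$\|\Gamma_ju\|_{-4}\lesssim\alpha_j\|u\|_{-3}\le\alpha_jy^{3/4}\le\alpha_jMy,$$
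$$\|\Gamma_j^2u\|_{-4}\lesssim\alpha_j^2\|u\|_{-2}\le\alpha_j^2y^{1/2}\le\alpha_j^2Ny .$$
Also $\|\nu Au+B(u)\|_{-4}\lesssim1$, so $D_0(y^2)\ge2\nu\Lambda y^2-Cy$. With (8), we get on $\{Z\ge1\}$
$$|D_jZ|\lesssim\alpha_jMZ,\qquad \mathcal LZ\ge2\nu\Lambda Z-C_1\Lambda\sqrt Z-CN(1+K^2)Z .$$

Fix $Z_0\ge\max(1,C_1^2/\nu^2)$. Choose a smooth convex $\chi$ with $\chi=0$ on $[0,Z_0]$ and $\chi'=1$ on $[Z_0+1,\infty)$. Put $h=1+\chi(Z)$. Then $h$ is comparable to $1+Z$, and $h-1\le Z\chi'(Z)\lesssim h$. Convexity gives $\mathcal Lh\ge\chi'(Z)\mathcal LZ$. So for all $u$,
$$|D_jh|\lesssim\alpha_jMh,\qquad \mathcal Lh\ge\nu\Lambda(h-1)-CN(1+K^2)h. \tag{20}$$

**Step 3: the dynamics of $z$.** By (4),
$$D_jp_l=(\mathcal Tu,u),\qquad \mathcal T=-(L_jS_l)+2S_lE_j,$$
and
$$D_j^2p_l=([\mathcal T,L_j]u,u)+(\mathcal TE_ju,u)+(\mathcal Tu,E_ju).$$
The operator $\mathcal T$ is built from $\Pi$ and smooth matrix multipliers. By (4), $[\Pi,L_j]=E_j\Pi+(E_j\Pi)^*$, which has norm $O(\alpha_j)$ on $L^2$. The Leibniz rule then gives $|D_jp_l|\lesssim\alpha_j$ and $|D_j^2p_l|\lesssim\alpha_j^2$.

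Next, $D_ja_l=-(u,\Gamma_jc_l)$ and $D_j^2a_l=(u,\Gamma_j^2c_l)$. For smooth $\varphi\in H$ we have $\Lambda|(u,\varphi)|\lesssim\sqrt h\,\|\varphi\|_4$. Therefore
$$\Lambda|a_l|+|z|\lesssim\sqrt h,\qquad |D_jz|\lesssim\alpha_j\sqrt h,\qquad |D_j^2z|\lesssim\alpha_j^2\sqrt h. \tag{21}$$

Since $D_0a_l=z_l$ and $(b,u)=0$,
$$D_0z_l=\nu(\Lambda-\lambda_l)z_l-2\nu^2\sigma^2a_l+2\big((P_l-p_l)u,b\big).$$
By Lemma 5, (18) and (21),
$$\mathcal Lz=\nu\Lambda z+O\big((1+K^2)\sqrt h+N\eta\big). \tag{22}$$

By (4) and (16),
$$D_lz_l=-\|u\cdot\nabla c_l\|^2+2(P_lu,u\cdot\nabla c_l)+\nu q_la_l .$$
If $\Lambda\ge2\max_l\lambda_l$, then $|q_la_l|\lesssim\Lambda|a_l|\lesssim|z_l|+\|P_lu\|$. Hence (17) and (18) give a constant $\kappa_1>0$ such that
$$\sum_j|D_jz|^2\ge\sum_l(D_lz_l)^2\ge\kappa_1-C|z|^2-C\eta. \tag{23}$$
For smaller $\Lambda$ we have $\eta\gtrsim1$, so (23) holds after enlarging $C$.

**Step 4: the corrector.** For a constant $\rho\ge1$, put
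$$G=\rho h+\Lambda|z|^2,\qquad \mathcal E=\Lambda\eta+N(1+K^2).$$
Then $G\ge\rho$ and $N|z|\le N|z|\sqrt h\le G$. The product rule gives
$$\mathcal L(\Lambda|z|^2)=2\Lambda z\cdot\mathcal Lz+\Lambda\sum_j|D_jz|^2+|z|^2\mathcal L\Lambda+2\sum_jq_j\,z\cdot D_jz .$$
So (8) and (20)–(23) yield, with constants independent of $\rho$,
$$\mathcal LG\ge\nu\Lambda\rho(h-1)+2\nu\Lambda^2|z|^2+\kappa_1\Lambda-C\mathcal EG,$$
$$|D_jG|\lesssim\alpha_j\big(MG+\Lambda|z|\sqrt h\big).$$
Since $h\le G/\rho$, the second estimate gives
$$\frac{\sum_j(D_jG)^2}{2G^2}\le CN+\frac{C_2}\rho\,\frac{\Lambda^2|z|^2}G .$$
Fix $\rho=\max(1,C_2/\nu)$. Then
$$\mathcal L\log G\ge\Lambda\,\frac{\nu(G-\rho)+\kappa_1}G-C\mathcal E\ge\min(\nu,\kappa_1/\rho)\,\Lambda-C\mathcal E .$$
We also have $1\le G\lesssim\Lambda^3$ and $|D_j\log G|\lesssim\alpha_jN$.

Set $\Psi=\Lambda^{-7/8}\log G$. It is bounded, and $|D_j\Psi|\lesssim\alpha_j$. By (8) and the product rule,
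$$\mathcal L\Psi\ge\kappa\Lambda^{1/8}-C\Lambda^{1/8}\eta-C(1+K^2).$$
Finally, $\Lambda^{1/8}\eta\le(1+K)\sqrt{Mv+1}\lesssim1+K^2+Mv$. ∎

## 7. Proofs of Theorem 2 and Corollary 3

### 7.1 The Lyapunov functional

By (8) and Proposition 6, for a small fixed $\delta>0$,
$$\mathcal L(\log\Lambda+\delta\Theta)\le C-\nu K^2-\delta Mv .$$
Under (H1) or (H2), put $\Phi=\log\Lambda+\delta\Theta$. Under (H3), put $\Phi=\log\Lambda+\delta\Theta-\delta'\Psi$. Here $\delta'>0$ is so small that $\nu K^2+\delta Mv$ absorbs the corresponding error terms of Proposition 9. In all cases
$$|\Phi-\log\Lambda|\le C,\qquad \sum_j(D_j\Phi)^2\le C,\qquad \mathcal L\Phi\le C. \tag{24}$$
By Propositions 8 and 9, $\mathcal L\Phi\to-\infty$ uniformly as $\Lambda\to\infty$. Under (H2) or (H3), with $\gamma$ as in Theorem 2, we have
$$\mathcal L\Phi\le C-\kappa\Lambda^\gamma. \tag{25}$$

### 7.2 Proof of Theorem 2(a)

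The properties just listed give
$$\mathcal Le^{p\Phi}\le e^{p\Phi}(p\,\mathcal L\Phi+Cp^2)\le C_p-e^{p\Phi}.$$
Apply Itô's formula to $e^te^{p\Phi}$, localise, and use Fatou's lemma. With (24), this gives the moment bound.

The sets $\{u\in\mathcal M:\|u\|_1\le n\}$ are compact in $\mathcal M$, and the semigroup is Feller. The Krylov–Bogoliubov theorem therefore gives an invariant probability measure.

Any invariant probability measure $\mu$ is carried by $V$, by Theorem 1. For each $n$,
$$\int(\Lambda^p\wedge n)\,d\mu\le\int\big(C_p(1+e^{-t}\Lambda^p)\big)\wedge n\;d\mu .$$
Let $t\to\infty$ and then $n\to\infty$. ∎

### 7.3 Proof of Theorem 2(b)

The functional $\zeta=e^{\gamma\Phi}$ is comparable to $\Lambda^\gamma$. By (24) and (25),
$$\mathcal L\zeta\le C-\kappa\zeta^2,\qquad \sum_j(D_j\zeta)^2\le C\zeta^2.$$
So, for small $\varepsilon_0>0$, the functional $\mathcal V=e^{\varepsilon_0\zeta}$ satisfies
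$$\mathcal L\mathcal V\le\mathcal V\big(C-\kappa_2(\log\mathcal V)^2\big)$$
with some $\kappa_2>0$. Put $\beta=4/\kappa_2$. Then
$$(\partial_t+\mathcal L+1)(e^{-\beta/t}\mathcal V)\le e^{-\beta/t}\mathcal V\big(C+\beta t^{-2}-\kappa_2(\log\mathcal V)^2\big).$$
The right side is positive only where $\log\mathcal V\le C+\beta/(2t)$. It is therefore at most $Ce^{-\beta/(2t)}(1+t^{-2})\le C$.

Let $u_0\in V\cap\mathcal M$. The nonnegative process $e^{t-\beta/t}\mathcal V(u(t))$ starts at $0$ and has drift at most $Ce^t$. Localisation and Fatou's lemma give $\mathbb E\mathcal V(u(t))\le Ce^{\beta/t}$, with constants independent of $u_0$. This is (2) for data in $V$.

For general $u_0\in\mathcal M$, approximate by data in $V\cap\mathcal M$. Then use Theorem 1(3), the lower semicontinuity of $\|\cdot\|_1$ on $H$, and Fatou's lemma. ∎

### 7.4 Proof of Corollary 3

**Part 1.** Openness follows from the compactness of $\mathbb T^2\times S^1$. For density it suffices to perturb $c_1$.

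Let $\mathsf E$ be the finite-dimensional space of fields $\nabla^\perp\psi$, where $\psi$ is a trigonometric polynomial of degree at most $6$. Such $\psi$ realise every 6-jet at every point $a$: use polynomials in the local coordinates $\sin(x_1-a_1)$ and $\sin(x_2-a_2)$. Hence
$$\mathbb T^2\times S^1\times\mathsf E\ni(x,e,f)\mapsto\Big((e\cdot\nabla)^n\big(e\cdot(c_1+f)\big)(x)\Big)_{n=2}^5\in\mathbb R^4$$
is a submersion. Its zero set is a manifold of dimension $\dim\mathsf E-1$, whose projection to $\mathsf E$ has measure zero. So $c_1+f$ satisfies (H2) with $d=4$ for almost every $f\in\mathsf E$.

**Part 2.** We have
$$e\cdot c_1(x+te)=e_1\sin(x_2+te_2)+(e_1-e_2)\sin\big(x_1+x_2+t(e_1+e_2)\big).$$
The first term is constant only if $e_1e_2=0$, and the second only if $e_1^2=e_2^2$. So they are never both constant.

If neither is constant, they can cancel only when $|e_2|=|e_1+e_2|$, that is, when $e_1=-2e_2$. Their amplitudes are then $2|e_2|$ and $3|e_2|$, so they do not cancel.

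The sum is thus bounded, analytic and non-constant. Some derivative of order at least two is therefore nonzero at $t=0$. Compactness gives a uniform bound on that order, which is (H2).

**Part 3.** If the wave vectors span $\mathbb R^2$, then (H3) holds and Theorem 2 applies.

Otherwise all wave vectors, if there are any, are parallel to some $k\in\mathbb Z^2\setminus\{0\}$. For $n\ge1$ let $u_{n,\varphi}\in\mathcal M$ be the normalisation of $k^\perp\cos(nk\cdot x+\varphi)$. The drift $b$ vanishes at $u_{n,\varphi}$, and so does $\Gamma_ju_{n,\varphi}$ for each non-constant $c_j$. The solution starting at $u_{n,\varphi}$ is therefore $u_{n,\varphi(t)}$, where
$$\varphi(t)=\varphi+n\sum_{c_j\text{ constant}}(k\cdot c_j)W_j(t).$$
Taking $\varphi$ uniform on $[0,2\pi)$ gives an invariant measure. Along these solutions $\|u(t)\|_1=n|k|$ for all $t$, and $n$ is arbitrary. So (2) fails. ∎
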